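\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large On the asymptotic size of separable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_t(q,r)$ be the largest size of a $\overline t$-separable code of length $r$ over $q$ symbols, that is, a code in which any set of at most $t$ words is determined by the symbols that it uses in each coordinate. Such codes are $(t-1)$-frameproof, so Blackburn's bound for frameproof codes applies to them.

For fixed $t\ge3$ and $r\ge2$, we decide exactly when this bound is asymptotically sharp as $q\to\infty$: it is sharp unless $r=t$, or $t=3$ and $r$ is odd. Outside these two families, this determines $\lim_{q\to\infty}q^{-\lceil r/(t-1)\rceil}S_t(q,r)$, and the limit is attained even by strongly separable codes.
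\end{abstract}

\section{Introduction}

A \emph{code} of length $r$ over $q$ symbols is a subset of $[q]^r$. We identify a word $x$ with the set $\{(i,x_i):i\in[r]\}$, so a code is an $r$-partite $r$-uniform hypergraph (in short, \emph{$r$-graph}) on $[r]\times[q]$. An $r$-graph $H$ is called
\begin{itemize}
\item \emph{$c$-cover-free} if no edge lies in the union of at most $c$ other edges;
\item \emph{$t$-union-free} if distinct subfamilies of at most $t$ edges have distinct unions;
\item \emph{strongly $t$-union-free} if, for every $\C A\subseteq H$ with $|\C A|\le t$, every $\C B\subseteq H$ with the same union as $\C A$ contains $\C A$.
\end{itemize}
Codes with these properties are known as \emph{$c$-frameproof}, \emph{$\overline t$-separable} and \emph{strongly $\overline t$-separable}, respectively. Let $F_c(q,r)$, $S_t(q,r)$ and $S^*_t(q,r)$ be their largest sizes. Directly from the definitions,
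\begin{equation}\label{eq:chain}
S^*_t(q,r)\le S_t(q,r)\le F_{t-1}(q,r).
\end{equation}

In this paper, $t\ge3$ and $r\ge2$ are fixed and $q$ tends to infinity. Define integers $k$ and $\lambda$ by
\begin{equation}\label{eq:k}
r=(t-1)(k-1)+\lambda,\qquad 1\le\lambda\le t-1,
\end{equation}
so that $k=\lceil r/(t-1)\rceil$. Let $m$ be the maximum size of a $k$-graph on $r$ vertices without $\lambda$ pairwise disjoint edges, which is the subject of the Erd\H os matching conjecture. Put $\rho:=\binom rk-m$. Since $r\ge\lambda k$, we have $\rho\ge1$. Blackburn~\cite{B03} proved that
\begin{equation}\label{eq:frameproof}
F_{t-1}(q,r)\le\frac1\rho\binom rk q^k+O(q^{k-1}),
\end{equation}
and Liu, Ma and Shangguan~\cite{LMS} showed that this is asymptotically sharp for all parameters.

Separable codes were introduced by Cheng and Miao~\cite{CM} for multimedia fingerprinting. Strongly separable codes, which allow faster tracing, were introduced by Jiang, Cheng and Miao~\cite{JCM}. Gao and Ge~\cite{GG} gave general bounds on $S_t(q,r)$, and Blackburn~\cite{B15} proved that $S_t(q,r)=\Omega(q^{r/(t-1)})$ for $t\ge3$. The latter has the right order of magnitude when $t-1$ divides $r$. In the first non-trivial case, Cheng, Jiang, Li, Miao and Tang~\cite{CJLMT} showed that $S_3(q,3)\le 3q^2/4$ for $q\ge4$, whereas $F_2(q,3)=(1+o(1))q^2$. Thus separability can cost a constant factor.

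We determine when it does. Call the pair $(t,r)$ \emph{exceptional} if $r=t$, or if $t=3$ and $r$ is odd. Equivalently, $\lambda=1$ and at least one of $k=2$ and $t=3$ holds.

\begin{thm}\label{thm:main}
Let $t\ge3$ and $r\ge2$. If $(t,r)$ is not exceptional, then
\[
\lim_{q\to\infty}\frac{S_t(q,r)}{q^k}=\lim_{q\to\infty}\frac{S^*_t(q,r)}{q^k}=\frac1\rho\binom rk.
\]
\end{thm}

For example, the limit is $t-1$ if $t-1$ divides $r$, it is $(t+1)/(t-1)$ if $r=t+1$, and it is $1$ in the non-exceptional cases with $\lambda=1$. By a theorem of Frankl~\cite{F13}, we have $\rho=\binom{r-\lambda+1}k$ whenever $r\ge(2\lambda-1)k-\lambda+1$.

For an exceptional pair the leading constant in~\eqref{eq:frameproof} is $1$. Our second result shows that it is never attained.

\begin{thm}\label{thm:exceptional}
If $(t,r)$ is exceptional, then
\[
\limsup_{q\to\infty}\frac{S_t(q,r)}{q^k}\le\frac{\sqrt{(t-1)(t+3)}-(t-1)}2<1.
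\]
\end{thm}

For $t=3$ this bound is $\sqrt3-1<3/4$. We do not determine the asymptotics of $S_t(q,r)$ for exceptional pairs.

\medskip
\noindent\textbf{A connection to group testing.}
Union-free $r$-graphs are the non-adaptive group testing schemes in which every item takes part in exactly $r$ tests. Strongly union-free ones correspond to the strongly separable matrices of Fan, Fu, Gu, Miao and Shigeno~\cite{FFGMS}. Let $U_t(n,r)$ and $U^*_t(n,r)$ be the largest sizes of such $r$-graphs on $n$ vertices. Our proof applies to this setting too.

\begin{thm}\label{thm:sets}
Let $t\ge3$ and $r\ge2$. If $(t,r)$ is not exceptional, then both $U^*_t(n,r)$ and $U_t(n,r)$ equal $(1+o(1))\binom nk/\rho$ as $n\to\infty$.
\end{thm}

The same asymptotics for $(t-1)$-cover-free $r$-graphs is due to Frankl and F\"uredi~\cite{FF}. Shangguan and Tamo~\cite{ST} obtained lower bounds on $U_t(n,r)$ from locally sparse hypergraphs. The work closest to ours is that of Liu, Shangguan and Zhang~\cite{LSZ1,LSZ2}, who found the asymptotics of $U_t(n,r)$ when $t-1$ divides $r$, and later for almost all $t$ and $r$. We claim no novelty for the values of $U_t(n,r)$ that they cover. The point of Theorem~\ref{thm:sets} is that the stronger property costs nothing asymptotically, for every non-exceptional pair.

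\medskip
\noindent\textbf{Organisation.} Section~\ref{se:prelim} fixes notation and states the two results that we quote. The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:sets} are proved in Section~\ref{se:lower}. Section~\ref{se:upper} contains all upper bounds and completes the proofs.

\section{Preliminaries}\label{se:prelim}

We identify a hypergraph with its edge set. The letters $k$, $\lambda$, $m$ and $\rho$ keep their meaning from the introduction. The \emph{shadow} $\partial H$ of an $r$-graph $H$ is the family of all $k$-sets that lie in an edge. A subset of an edge is \emph{own} if it lies in no other edge.

Suppose that the vertex set is split into $r$ numbered parts. A set is \emph{transversal} if it meets each part at most once. Its \emph{type} is the set of indices of the parts that it meets.

The \emph{excess} of a list of finite sets is
\[
\exc(A_1,\dots,A_j):=\sum_{i=1}^j|A_i|-\Big|\bigcup_{i=1}^jA_i\Big|.
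\]
A vertex that lies in $d\ge1$ of the sets contributes $d-1$, so enlarging the sets cannot decrease the excess. If a list $\C A$ is split into lists $\C A_1,\dots,\C A_i$ with unions $W_1,\dots,W_i$, then
\begin{equation}\label{eq:split}
\exc(\C A)=\exc(\C A_1)+\dots+\exc(\C A_i)+\exc(W_1,\dots,W_i).
\end{equation}

We use McDiarmid's inequality~\cite{M}: if $Z$ is a function of independent random variables, and changing the $i$-th variable changes $Z$ by at most $c_i$, then
\[
\mathbb P\big(|Z-\mathbb EZ|\ge a\big)\le2\exp\Big(-2a^2\Big/\sum_ic_i^2\Big).
\]

We also need a special case of the theorem of Delcourt and Postle~\cite{DP} on matchings that avoid forbidden submatchings. It follows from the colouring form of their theorem by taking a largest colour class. A closely related result was proved independently by Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL}.

\begin{thm}[\cite{DP}]\label{thm:matching}
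For all integers $h,g\ge2$ and reals $\beta,C,\eps>0$, the following holds when $D$ is large enough. Let $G$ be an $h$-graph in which every vertex lies in at most $D$ edges and every two vertices lie in at most $D^{1-\beta}$ edges. Let some matchings of $G$, with sizes between $2$ and $g$, be called \emph{conflicts}. Suppose that
\begin{enumerate}[(i)]
\item every edge lies in at most $D^{1-\beta}$ conflicts of size $2$, and in at most $CD^{j-1}$ conflicts of size $j$ for $3\le j\le g$;
\item for $2\le i<j\le g$, any $i$ edges lie together in at most $D^{j-i-\beta}$ conflicts of size $j$.
\end{enumerate}
Then $G$ has a matching of size at least $(1-\eps)|G|/D$ that contains no conflict.
\end{thm}

\section{Lower bounds}\label{se:lower}

Throughout this section, $(t,r)$ is not exceptional and $k\ge2$. Thus
\begin{equation}\label{eq:cases}
\text{either }\lambda\ge2,\qquad\text{or }\lambda=1,\ t\ge4\text{ and }k\ge3.
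\end{equation}
By~\eqref{eq:k}, we also have
\begin{equation}\label{eq:r-k}
r-k=(t-2)(k-1)+\lambda-1\ge1.
\end{equation}

Let us first describe the construction informally. Most failures of separability involve a few edges on unusually few vertices, and these can be removed at a negligible cost. One failure is of a different kind. If $\lambda\ge2$, then an asymptotically optimal code has many pairs of words $A,B$ with $|A\cap B|=k$. When $t=3$ or $r=t+1$, the symmetric difference $A\triangle B$ splits into $t-1$ sets of size $k$. If all of these lie in the shadow, then the code is not separable. So each such pair forces some $k$-sets to stay uncovered, while optimality requires almost all $k$-sets to be covered. We meet both demands by making all pairs use the same sparse family of uncovered sets.

The sparse random family of shared sets in Lemma~\ref{lm:gadget} goes back to Frankl and F\"uredi~\cite{FF}; see~\cite{LMS} for codes. Packing a fixed hypergraph while avoiding conflicts is the method used for the Brown--Erd\H os--S\'os problem in~\cite{GJKKLP}. In that problem, Pikhurko and Sun~\cite{PS} likewise make the pairs that must stay uncovered negligible by letting many pieces share them.

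A \emph{crossing set} of an $r$-graph $H$ is a $k$-subset of $A\triangle B$ that meets both $A\setminus B$ and $B\setminus A$, where $A,B\in H$ satisfy $|A\cap B|=k$. Call $H$ \emph{tame} if it has the following properties.
\begin{enumerate}[(T1)]
\item For $2\le j\le2t$, any $j$ distinct edges have excess at most $k(j-1)$, and strictly less than this if $\lambda=1$.
\item No edge has $\lambda$ pairwise disjoint $k$-subsets that are not own.
\item No crossing set of $H$ lies in $\partial H$.
\end{enumerate}

The proof has three parts. Lemma~\ref{lm:tame} shows that tameness suffices. Lemma~\ref{lm:gadget} provides a finite tame $r$-graph with a small shadow, and Lemma~\ref{lm:packing} packs copies of it.

\begin{lemma}\label{lm:tame}
Every tame $r$-graph $H$ is strongly $t$-union-free.
\end{lemma}

\begin{proof}
By (T1), two edges share at most $k$ vertices. Suppose that an edge $A$ is covered by $t-1$ or fewer other edges. Then $A$ can be partitioned into $t-1$ possibly empty sets, each of size at most $k$ and each contained in another edge. By~\eqref{eq:k}, at least $\lambda$ of them have size $k$, contrary to (T2). Hence $H$ is $(t-1)$-cover-free.

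Now suppose that $\C A,\C B\subseteq H$ have the same union $W$, that $|\C A|\le t$, and that $A\in\C A\setminus\C B$. Let $\C D\subseteq\C B$ be a minimal cover of $A$. Then $|\C D|\ge t$ and $|\C D\cap\C A|\le t-1$, so $j:=|\C D\setminus\C A|\ge1$. An edge of $\C D\setminus\C A$ is covered by $\C A$, so $|\C A|=t$.

We claim that $j=1$. By minimality, each edge of $\C D\cap\C A$ contains a vertex of $A$ that lies in no other edge of $\C D$. These vertices are distinct, and each lies in at least two edges of $\C A$. Thus, with $i:=\min(j,t)$,
\[
\exc(\C A)\ge|\C D\cap\C A|\ge t-i.
\]
Add $i$ edges of $\C D\setminus\C A$ to $\C A$. They lie inside $W$, so the excess grows by $ir$, and (T1) gives $ir+t-i\le k(t+i-1)$. In other words,
\[
i(r-k-1)+t\le k(t-1).
\]
If $i\ge2$ then, as $r-k-1\ge0$, this also holds with $2$ in place of $i$. By~\eqref{eq:r-k}, it then reads $(t-3)(k-1)+2\lambda\le3$, which contradicts~\eqref{eq:cases}. This proves the claim.

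We may therefore write $\C A=\{A,C_1,\dots,C_{t-1}\}$ and $\C D=\{B,C_1,\dots,C_{t-1}\}$. The edges $C_1,\dots,C_{t-1}$ cover $A\triangle B$. Each of them meets both $A\setminus B$ and $B\setminus A$, since otherwise $A$ or $B$ would be covered by $t-1$ other edges.

\medskip
\noindent\textbf{Case 1.} $|A\cap B|=k$.

Here $\lambda\ge2$ by (T2). By (T3), each $C_\ell$ has at most $k-1$ vertices in $A\triangle B$. Hence $2(r-k)\le(t-1)(k-1)$. By~\eqref{eq:r-k}, this says that $(t-3)(k-1)+2(\lambda-1)\le0$, which is false.

\medskip
\noindent\textbf{Case 2.} $|A\cap B|\le k-1$.

Every vertex of $A\cup B$ lies in at least two of the $t+1$ edges $A,B,C_1,\dots,C_{t-1}$. So their excess is at least
\[
2r-k+1=kt+(t-3)(k-2)+2\lambda-3.
\]
By~\eqref{eq:cases}, this exceeds $kt$ if $\lambda\ge2$, and it is at least $kt$ if $\lambda=1$. Both possibilities contradict (T1).
\end{proof}

\begin{lemma}\label{lm:gadget}
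For every $\eps>0$ there is a non-empty tame $r$-partite $r$-graph $F$ such that $|\partial F|\le(\rho+\eps)|F|$ and all $\binom rk$ types occur equally often in $\partial F$. If $\lambda=1$, then $F$ can be taken to be a single edge.
\end{lemma}

\begin{proof}
If $\lambda=1$, then $\rho=\binom rk$ and a single edge works. Let $\lambda\ge2$. Fix a family $\C N\subseteq\binom{[r]}k$ of size $m$ without $\lambda$ pairwise disjoint members. Choose an integer $L>2m/\eps$, then a small $\delta>0$, and then a large integer $Q$.

Declare each transversal $k$-subset of $[r]\times[Q]$ with type in $\C N$ to be \emph{active}, independently with probability $\delta$. Consider the words of $[Q]^r$ in which all $m$ subsets with types in $\C N$ are active, and select each of them independently with probability
\[
p:=L\delta^{1-m}Q^{k-r}.
\]
The expected number of selected words is $L\delta Q^k$, and the expected number of active sets is $m\delta Q^k$.

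We count three kinds of bad families of selected words. Below, $C_0$ depends only on $r$.
\begin{enumerate}[(a)]
\item \emph{$j$ words with excess more than $k(j-1)$, where $2\le j\le2t$.} They span at most $j(r-k)+k-1$ vertices, and they are all selected with probability at most $p^j$. The expected number of such families is $O(Q^{k-1})$.

\item \emph{Two words whose intersection is a $k$-set with type outside $\C N$.} There are at most $C_0Q^{2r-k}$ candidates. Each needs $2m$ distinct sets to be active. The expected number is at most
\[
C_0Q^{2r-k}\delta^{2m}p^2=C_0L^2\delta^2Q^k.
\]

\item \emph{Three words $A,B,C$ such that $|A\cap B|=k$ and $C\cap(A\cup B)$ is a $k$-subset of $A\triangle B$ meeting both $A$ and $B$.} There are at most $C_0Q^{3r-2k}$ candidates. The word $C$ shares fewer than $k$ vertices with each of $A$ and $B$, so at least $3m-1$ distinct sets must be active. The expected number is at most
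\[
C_0Q^{3r-2k}\delta^{3m-1}p^3=C_0L^3\delta^2Q^k.
\]
\end{enumerate}
Delete one word from each bad family, and let $F_0$ consist of the remaining words. For small $\delta$ and large $Q$, we have
\[
\mathbb E|F_0|\ge L\delta Q^k/2>m\delta Q^k/\eps.
\]
Fix an outcome in which there are fewer than $\eps|F_0|$ active sets. In particular, $F_0$ is non-empty. Every word has $\rho$ subsets of size $k$ with type outside $\C N$, and all its other $k$-subsets are active. Hence $|\partial F_0|\le(\rho+\eps)|F_0|$.

Property (T1) holds by (a). By (a) and (b), every non-own $k$-subset of an edge has type in $\C N$. Disjoint subsets of an edge have disjoint types, so (T2) holds. If an edge $C$ contained a crossing set arising from $A$ and $B$, then $\{A,B,C\}$ would be bad of kind (a) or (c). So (T3) holds as well.

Finally, let $F$ be the vertex-disjoint union of $r!$ copies of $F_0$, one for each permutation of the parts. Then $F$ is tame, the ratio $|\partial F|/|F|$ equals $|\partial F_0|/|F_0|$, and all types occur equally often in $\partial F$.
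\end{proof}

The next lemma treats codes and set systems together. In the \emph{partite setting}, let $X:=[r]\times[q]$ and let $\C K$ be the family of transversal $k$-subsets of $X$. In the \emph{complete setting}, let $X:=[q]$ and $\C K:=\binom Xk$.

\begin{lemma}\label{lm:packing}
Let $0<\eps<1/3$ and let $q$ be large. In either setting, there is a tame $r$-graph $H$ on $X$ with
\[
|H|\ge(1-3\eps)\frac{|\C K|}{\rho+\eps}.
\]
In the partite setting, $H$ is a code.
\end{lemma}

\begin{proof}
Take $F$ from Lemma~\ref{lm:gadget}, without isolated vertices. Let $V$ be its vertex set, and put $v:=|V|$ and $s:=|\partial F|$. Let $\C Y$ be the family of crossing sets of $F$, which is disjoint from $\partial F$ by (T3). Implicit constants below may depend on $F$ and $\eps$.

An \emph{embedding} is an injection $\phi:V\to X$. In the partite setting, we require it to send the $i$-th part into $\{i\}\times[q]$ for each $i$. There are $(1+o(1))q^v$ embeddings. Every $S\in\C K$ belongs to $\phi(\partial F)$ for $(1+o(1))sq^v/|\C K|$ of them. In the partite setting, this uses that all types occur equally often in $\partial F$.

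\medskip
\noindent\textbf{Step 1. Reserving the uncovered sets.}
\emph{Reserve} each $k$-subset of $X$ independently with probability $\eps$. Call $\phi$ \emph{admissible} if all sets in $\phi(\C Y)$ are reserved and no set in $\phi(\partial F)$ is. This has probability $\pi:=\eps^{|\C Y|}(1-\eps)^s$.

For $S\in\C K$, let $d(S)$ count the admissible $\phi$ with $S\in\phi(\partial F)$. If $S$ is reserved, then $d(S)=0$. Conditional on $S$ not being reserved, the mean of $d(S)$ is
\begin{equation}\label{eq:D}
(1+o(1))\frac{\pi}{1-\eps}\cdot\frac{sq^v}{|\C K|}=\Theta(q^{v-k}).
\end{equation}
For $1\le i\le k$, there are $O(q^i)$ sets $S'$ of size $k$ with $|S'\setminus S|=i$. Changing the status of one of them changes $d(S)$ by $O(q^{v-k-i})$. The squares of these bounds sum to $O(q^{2(v-k)-1})$. By McDiarmid's inequality, $d(S)$ deviates from its conditional mean by more than $q^{v-k-1/4}$ with probability $\exp(-\Omega(\sqrt q))$.

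Similarly, the status of one set changes the number of admissible embeddings by $O(q^{v-k})$, so this number is $(1+o(1))\pi q^v$ with high probability. Fix an outcome in which this holds and in which every $d(S)$ is at most some $D$ of the form~\eqref{eq:D}.

Let $G$ be the $(s+1)$-graph with one edge $\phi(\partial F)\cup\{\phi\}$ for each admissible $\phi$. The extra vertex $\phi$ serves only to make the edges distinct, and we identify the edge with $\phi$. The maximum degree of $G$ is at most $D$, and
\begin{equation}\label{eq:ratio}
\frac{|G|}D=(1+o(1))(1-\eps)\frac{|\C K|}s.
\end{equation}
Two distinct $k$-sets span at least $k+1$ vertices, so any two vertices of $G$ lie in $O(D/q)$ edges.

\medskip
\noindent\textbf{Step 2. Choosing the copies.}
Put $\theta:=1$ if $\lambda\ge2$, and $\theta:=0$ if $\lambda=1$. Call a set $\{\phi_1,\dots,\phi_j\}$ of admissible embeddings \emph{dense} if $2\le j\le2t$ and
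\[
\exc(\phi_1(V),\dots,\phi_j(V))\ge k(j-1)+\theta.
\]
The conflicts are the inclusion-minimal dense sets that are matchings in $G$.

Consider a conflict of size $j$ that contains $i$ given embeddings, where $1\le i<j$. If $i\ge2$, then the given embeddings are not dense, so their images have excess at most $k(i-1)+\theta-1$. The other $j-i$ embeddings therefore use at most $(j-i)(v-k)-1$ new vertices, and there are $O(D^{j-i}/q)$ such conflicts. If $i=1$, then they use at most $(j-1)(v-k)-\theta$ new vertices, and there are $O(D^{j-1}q^{-\theta})$ such conflicts.

When $\lambda=1$ there are no conflicts of size $2$. Indeed, $F$ is then a single edge, and two embeddings whose images share $k$ vertices intersect as edges of $G$.

Thus Theorem~\ref{thm:matching} applies with $g=2t$ and $\beta=1/(2v)$. By~\eqref{eq:ratio}, it gives a matching $M$ in $G$ with
\[
|M|\ge(1-3\eps)|\C K|/s
\]
that contains no conflict, and hence no dense set.

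\medskip
\noindent\textbf{Step 3. Checking tameness.}
Let $H:=\bigcup_{\phi\in M}\phi(F)$. Since $M$ is a matching, edges from different copies of $F$ share fewer than $k$ vertices. In particular,
\[
|H|=|M|\,|F|\ge(1-3\eps)\frac{|\C K|}{\rho+\eps}.
\]
For the same reason, a $k$-set that is own in its copy of $F$ is own in $H$, which gives (T2). Also, every crossing set of $H$ comes from two edges of one copy, so it is reserved. No member of $\partial H$ is reserved, which gives (T3).

For (T1), take $j$ edges with $2\le j\le2t$. Suppose that they come from $i$ copies, which contribute $j_1,\dots,j_i$ edges. The vertex sets of these copies have excess at most $k(i-1)$, because $M$ contains no dense set. By~\eqref{eq:split} and the tameness of $F$, the $j$ edges have excess at most
\[
\sum_{a=1}^ik(j_a-1)+k(i-1)=k(j-1).
\]
If $\lambda=1$, then $i=j$ and the inequality is strict, because $\theta=0$.
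\end{proof}

\section{Upper bounds}\label{se:upper}

\subsection{Counting own subsets}

The following argument is that of~\cite{FF,B03}. We include it because Theorem~\ref{thm:exceptional} needs its structural conclusion. It holds for all $t\ge3$ and $r\ge2$.

\begin{lemma}\label{lm:own}
Let $H$ be a $(t-1)$-cover-free $r$-graph on $X$, which is a code in the partite setting. Then all but $O(q^{k-1})$ edges have at least $\rho$ own $k$-subsets. Consequently, $|H|\le|\C K|/\rho+O(q^{k-1})$.
\end{lemma}

\begin{proof}
Only $O(q^{k-1})$ edges have an own $(k-1)$-subset. Let $A$ be any other edge, and suppose that it has $\lambda$ pairwise disjoint non-own $k$-subsets. By~\eqref{eq:k}, the rest of $A$ splits into $t-1-\lambda$ sets of size $k-1$, none of which is own. So $A$ is covered by at most $t-1$ other edges, a contradiction. Hence $A$ has at most $m$ non-own $k$-subsets. The last assertion follows since each member of $\C K$ is an own subset of at most one edge.
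\end{proof}

\subsection{The exceptional pairs}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Here $\lambda=1$, so $\rho=\binom rk$. Take a largest $\overline t$-separable code. By Lemma~\ref{lm:own}, we can delete $O(q^{k-1})$ words to obtain a $\overline t$-separable code $H$ in which every $k$-subset of a word is own. Write $|H|=\alpha q^k$. For each type, exactly $(1-\alpha)q^k$ transversal $k$-sets of that type lie outside $\partial H$.

Let $\C P$ be the set of ordered pairs $(A,B)$ of distinct words that agree in the last $k-1$ coordinates. Such words differ in all other coordinates. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:P}
|\C P|\ge\alpha^2q^{k+1}-\alpha q^k.
\end{equation}

For $(A,B)\in\C P$, let $a_i$ and $b_i$ be the vertices of $A$ and $B$ in coordinate $i$. We partition $A\triangle B$ into transversal $k$-sets $T_1,\dots,T_{t-1}$ as follows.
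\begin{itemize}
\item If $r=t$, so that $k=2$, put $T_i:=\{a_i,b_{i+1}\}$, with indices taken cyclically in $[t-1]$.
\item If $t=3$ and $r=2k-1$, put $T_1:=\{a_1,\dots,a_{k-1},b_k\}$ and $T_2:=\{b_1,\dots,b_{k-1},a_k\}$.
\end{itemize}
No $T_i$ lies inside $A$ or $B$. If every $T_i$ were contained in a word $C_i$, then $\{A,C_1,\dots,C_{t-1}\}$ and $\{B,C_1,\dots,C_{t-1}\}$ would be distinct families with the same union. So some $T_i$ lies outside $\partial H$.

On the other hand, the index $i$ and the set $T_i$ leave at most $q$ choices for $(A,B)$. Indeed, $T_i$ has $k-1$ vertices in one of the two words. Choosing the common last symbol determines that word. The last $k-1$ symbols and the remaining vertex of $T_i$ then determine the other word.

The type of $T_i$ depends only on $i$. Therefore $|\C P|\le(t-1)(1-\alpha)q^{k+1}$. Together with~\eqref{eq:P}, this gives
\[
\alpha^2\le(t-1)(1-\alpha)+o(1).
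\]
The bound in the theorem is the positive root of $x^2=(t-1)(1-x)$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sets}]
We have $|\C K|=\binom rkq^k$ in the partite setting and $|\C K|=\binom qk$ in the complete setting, where $q$ plays the role of $n$. The upper bounds follow from Lemma~\ref{lm:own} and the implications behind~\eqref{eq:chain}.

For $k\ge2$, the lower bounds follow from Lemmas~\ref{lm:tame} and~\ref{lm:packing} by letting $\eps$ tend to $0$.

If $k=1$, then $\lambda=r$ and $\rho=1$. Take the $r(q-1)$ words that differ from $(1,\dots,1)$ in exactly one coordinate, or the $n-r+1$ edges that contain a fixed $(r-1)$-set. In both examples every edge has a vertex that lies in no other edge, so they are strongly $t$-union-free. Their sizes match the upper bounds asymptotically.
\end{proof}

\end{document}
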